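\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\sg}{\sigma}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

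\title[Spectral selection for the noisy transformer model]{Spectral selection for the noisy transformer model with general symmetric weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the McKean--Vlasov free energy on $\Sd$ of noisy unnormalized self-attention with kernel $e^{x\cdot Ay}$, where $A$ is an arbitrary symmetric matrix. In every dimension and at every noise level, we prove that the mean of every stable stationary state is either zero or an eigenvector for the largest eigenvalue $\beta$ of $A$. If $A$ is positive semidefinite and $\beta$ is simple, such a state has at most two modes, and they are leading eigenvectors. Generic solutions of the mean-field equation converge to stable states. Finally, if $\norm A=\beta\ne1$ and $d\ge d_0(\beta)$, there is a single symmetry-breaking threshold. The transition is continuous for $\beta<1$ and discontinuous for $\beta>1$, whatever the rest of the spectrum. The proofs rest on a reflection argument, on Griffiths-type positivity cones, and on two intertwining relations for the anisotropic kernel.
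\end{abstract}

\maketitle

\section{Introduction}

In the continuous-depth description of transformers, normalized tokens are particles on the sphere $\Sd$ that interact through self-attention \cite{SABP,GLPR,Rig}. The interaction depends on a query--key matrix and a value matrix. When both equal one symmetric matrix $A$, the dynamics is a gradient flow. With unnormalized attention and Brownian noise it reads
\begin{equation}\label{eq:sde}
 dx_i=(I-x_i\otimes x_i)\Big(\frac1n\sum_{j=1}^n e^{x_i\cdot Ax_j}Ax_j\Big)dt+\sqrt{2/\kappa}\,dB_i ,
\end{equation}
where the $B_i$ are independent spherical Brownian motions. This paper asks which token distributions can be stable under \eqref{eq:sde}, and how they depend on $A$.

All integrals over $\Sd$, $d\ge2$, are taken against normalized surface measure $\sg$. Let $\beta$ be the largest eigenvalue of $A$, let $V_\beta$ be its eigenspace, and let $V_-$ be the sum of the eigenspaces with negative eigenvalue. We assume $\beta>0$, since otherwise every stationary state has mean zero by symmetry (see Lemma~\ref{lem:reduce}). Put $\kappa=2K/\beta$, where $K>0$ is the coupling strength. After a change of time scale, the mean-field equation is
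\begin{equation}\label{eq:pde}
 \partial_tq=\Delta q-\kappa\nabla\cdot(q\nabla W_Aq),\qquad W_Aq(x):=\int e^{x\cdot Ay}q(y)\,d\sg(y).
\end{equation}
It dissipates the free energy
\begin{equation}\label{eq:F}
 \F_{K,A}(q):=\int q\log q-\frac K\beta\,\E(q),\qquad \E(q):=\ip q{W_Aq}.
\end{equation}
For $A=\beta I$, this is the functional of Mun and Rosenzweig \cite{MR} up to an additive constant.

A \emph{critical point} is a probability density $q$ proportional to $\exp(\kappa W_Aq)$. It is \emph{stable} if its second variation is nonnegative:
\begin{equation}\label{eq:stable}
 \kappa\ip h{W_Ah}\le\int\frac{h^2}q\qquad\text{for all }h\in L^2(\sg)\text{ with }\int h=0.
\end{equation}
Global minimizers exist, and every local minimizer is a stable critical point. The \emph{mean} of $q$ is $m=\int x\,q(x)\,d\sg\in\R^d$. A \emph{mode} is a local maximum point of $q$, not necessarily strict.

The phase-transition literature on this model concerns scalar weights. Shalova and Schlichting \cite{SS} and Balasubramanian, Banerjee and Rigollet \cite{BBR} studied bifurcations from the uniform state. Mun and Rosenzweig \cite{MRcircle,MR} found the exact value $\beta_*^{(d)}$ separating continuous from discontinuous transitions, and showed that $\beta_*^{(d)}\to1$ as $d\to\infty$. These works diagonalize the kernel in spherical harmonics around the uniform density. For general $A$, that diagonalization fails and the uniform density is not stationary.

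General symmetric weights have mostly been studied without noise. Burger et al.\ \cite{BKKRW} showed that a Dirac mass at any eigenvector is stationary, and that one at a leading eigenvector maximizes $\E$ when $\norm A=\beta$. The repulsive problem is treated further in \cite{KBKKR}. Kuehn and Yoon \cite{KY}, from whom we take the term \emph{spectral selection}, studied how the deterministic particle system selects an eigendirection. The closest work is that of Isobe, Inoue and Imaizumi \cite{III}. For small noise and under a genericity assumption on $A$, they showed that \eqref{eq:F} has exactly two global minimizers.

Our main result covers all stable states at all noise levels, and it needs no spectral gap.

\begin{thm}[Main result]\label{thm:main}
Let $d\ge2$ and $K>0$, and let $A$ be symmetric with largest eigenvalue $\beta>0$. Let $q$ be a stable critical point of $\F_{K,A}$ with mean $m$.
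\begin{enumerate}[(1)]
\item We have
\[
 Am=\beta m .
\]
The density $q$ is invariant under reflection across $v^\perp$ for every eigenvector $v\perp m$ with nonnegative eigenvalue. All modes of $q$ lie in $V_\beta\oplus V_-$.
\item Let $A$ be positive semidefinite. If $m=0$, the modes are exactly the unit vectors of $V_\beta$. If $m\neq0$, then $q$ attains its maximum only at $m/|m|$, and the only other possible mode is $-m/|m|$. The latter is not a mode if $\dim V_\beta\ge2$ or if $K\ge\max\{d,\beta e^{2\beta}\}$.
\item If $A$ is positive semidefinite, then
\begin{equation}\label{eq:infrared}
 \Cov_q(x)\preceq\frac1{2K}I,\qquad\text{and hence}\qquad |m|^2\ge1-\frac d{2K}.
\end{equation}
\end{enumerate}
\end{thm}

Thus no stable state is polarized along a subleading direction. For positive semidefinite weights with $\beta$ simple, no stable state has three modes, or two modes that are not antipodal. The classification also describes the long-time behavior. Let $\Dc$ be the set of positive continuous probability densities, with the uniform topology.

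\begin{thm}[Generic selection]\label{thm:dyn}
For all $d,K,A$ as above, every solution of \eqref{eq:pde} starting in $\Dc$ converges uniformly to a critical point. For initial data outside a meagre subset of $\Dc$, the limit is stable and satisfies the conclusions of Theorem~\ref{thm:main}.
\end{thm}

In particular, if $A$ is positive semidefinite and $K>d/2$, the mean token generically converges to a nonzero leading eigenvector. Our last result extends the dichotomy of \cite{MR} to general weights in high dimension.

\begin{thm}[Phase transition]\label{thm:phase}
For each $\beta\in(0,\infty)\setminus\{1\}$ there is $d_0(\beta)$ with the following property. Let $d\ge d_0(\beta)$, and let $A$ be symmetric with largest eigenvalue $\beta=\norm A$. Then there is $K_c>0$ such that, for $K<K_c$, the global minimizer of $\F_{K,A}$ is unique and has mean zero, while for $K>K_c$ every global minimizer has nonzero mean.
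\begin{enumerate}[(1)]
\item If $\beta<1$, the transition is continuous: the minimizer at $K_c$ is unique, and minimizers converge to it as $K\downarrow K_c$.
\item If $\beta>1$, the transition is discontinuous: at $K_c$, a minimizer with $m=0$ coexists with one satisfying $|m|\ge c(\beta)>0$.
\end{enumerate}
As $d\to\infty$, uniformly in $A$,
\begin{equation}\label{eq:kc}
 \frac{2K_c}d\longrightarrow k_c(\beta):=\inf_{0<s<1}\frac{-\beta\log(1-s)}{e^{\beta s}-1}.
\end{equation}
\end{thm}

\begin{remark}[Scope]
We do not determine the shape of stable states in the directions $V_-$. Nor do we prove that stable states with $m\ne0$ are unique up to symmetry. Nonsymmetric weights, and softmax attention with additive noise, are not covered.
\end{remark}

The proof of Theorem~\ref{thm:main} has three steps. First, stability forces $q$ to be ordered against its mirror image under the reflection along any eigenvector with positive eigenvalue. This step adapts the Morse-index argument of Pacella and Weth \cite{PW} for semilinear elliptic equations. Second, these orderings place $q$ in a cone of the kind used for ferromagnetic correlation inequalities \cite{Gri,Gin}. We differentiate along a rotation that is \emph{not} a symmetry of $A$. The resulting error term lies in the cone, and its sign excludes a subleading component of $m$. Third, we derive two different linear equations for a second derivative of $\log q$. One is a contraction, but gives positivity only in the sense of the cone. The other is pointwise positive, but is not a priori a contraction. Together they give a convexity property that locates the modes. The bound \eqref{eq:infrared}, which has the form of the infrared bound of \cite{FSS}, comes from the same identities and provides the dimension-free estimate behind Theorem~\ref{thm:phase}.

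Section~\ref{sec:form} sets up stability and the cones. Section~\ref{sec:reflect} proves selection, and Section~\ref{sec:convex} proves convexity and the covariance bound. Section~\ref{sec:flow} treats the flow, and Section~\ref{sec:highd} the high-dimensional reduction. The theorems are deduced in Section~\ref{sec:proofs}.

\section{Variational formulation}\label{sec:form}

Choose coordinates in which $A=\operatorname{diag}(a_1,\dots,a_d)$ and $a_1=\beta$. Write $x=(x_+,x_-)$, where $x_-$ collects the coordinates with $a_i<0$, and set $R_-x=(x_+,-x_-)$. Then $e^{x\cdot Ay}=G(x,y)-G'(x,y)$, where
\[
 G(x,y)=e^{x_+\cdot Ay_+}\cosh(x_-\cdot|A|y_-),\qquad G'(x,y)=e^{x_+\cdot Ay_+}\sinh(x_-\cdot|A|y_-).
\]
Both kernels are power series in the products $x_iy_i$ with nonnegative coefficients, so both are positive semidefinite. We use the same letter for a kernel and its integral operator. For a critical point $q$, put
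\[
 \rho=\kappa q,\qquad u=W_A\rho,\qquad\text{so that }\rho\text{ is a constant multiple of }e^u .
\]

\begin{lemma}\label{lem:reduce}
Every critical point is invariant under $R_-$ and even in each $x_i$ with $a_i=0$. In particular, $u=G\rho$. If $q$ is stable, then
\begin{equation}\label{eq:dual}
 \int\rho f^2\le\ip h{Gh}\qquad\text{whenever }h\in L^2,\quad f=Gh,\quad\int\rho f=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\rho-\rho\circ R_-$. Then $u-u\circ R_-=-G'g$, so $\int g\,(u-u\circ R_-)\le0$. The integrand is positive wherever $g\ne0$, hence $g=0$. If $a_i=0$, then $u$ does not involve $x_i$.

For \eqref{eq:dual}, note that $\rho f$ is $R_-$-invariant and has integral zero. So \eqref{eq:stable} gives $\ip{\rho f}{G(\rho f)}\le\int\rho f^2$. By Cauchy--Schwarz for the form $G$,
\[
 \int\rho f^2=\ip{\rho f}{Gh}\le\Big(\int\rho f^2\Big)^{1/2}\ip h{Gh}^{1/2}.\qedhere
\]
\end{proof}

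We use the Perron--Frobenius theorem in the following form \cite[Theorem XIII.43]{RS}. Suppose that a bounded, symmetric, positive semidefinite kernel on a finite measure space is positive almost everywhere. Then the norm of its operator on $L^2$ is a simple eigenvalue, with a positive eigenfunction.

\begin{mydef}[Parity cones]
Let $S$ be a set of indices $i$ with $a_i>0$, and let $\Omega_S=\{x\in\Sd:x_i>0\text{ for all }i\in S\}$. Every function splits uniquely as $f=\sum_{J\subset S}f_J$, where $f_J$ is odd in $x_i$ for $i\in J$ and even in $x_i$ for $i\in S\setminus J$. We write $f\in\Cc_S$ if $f_J\ge0$ almost everywhere on $\Omega_S$ for every $J\subset S$.
\end{mydef}

\begin{lemma}\label{lem:cone}
The cone $\Cc_S$ is closed under sums, products and almost everywhere limits, and it contains $x_i$ for $i\in S$. If $f\in\Cc_S$ is integrable, then $\int f\ge0$ and $Gf\in\Cc_S$.
\end{lemma}

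\begin{proof}
We have $(fg)_J=\sum_{J'}f_{J'}g_{J\triangle J'}$ and $\int f=\int f_\emptyset$. Write $G=\Gamma\prod_{i\in S}e^{a_ix_iy_i}$, where $\Gamma>0$ does not involve the coordinates in $S$. Then $(Gf)_J=G^Jf_J$, where $G^J$ is the operator on $\Omega_S$ with the positive kernel
\begin{equation}\label{eq:GJ}
 G^J(x,y)=2^{|S|}\,\Gamma(x,y)\prod_{i\in J}\sinh(a_ix_iy_i)\prod_{i\in S\setminus J}\cosh(a_ix_iy_i).
\end{equation}
The remaining assertions are immediate.
\end{proof}

\section{The reflection mechanism}\label{sec:reflect}

In this section and the next, $q$ is a stable critical point. Let $v$ be a unit eigenvector with positive eigenvalue, and let $R$ be the reflection across $v^\perp$. Define
\begin{equation}\label{eq:wl}
 w=u-u\circ R,\qquad \ell=\int_0^1\rho^s(\rho\circ R)^{1-s}\,ds,\qquad Tf=G(\ell f).
\end{equation}
The logarithmic mean $\ell$ is $R$-invariant and satisfies
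\begin{equation}\label{eq:logmean}
 \ell w=\rho-\rho\circ R,\qquad \ell\le\tfrac12(\rho+\rho\circ R).
\end{equation}

\begin{lemma}[Reflection ordering]\label{lem:reflect}
The operator $T$ has norm at most $1$ on the $R$-odd functions in $L^2(\ell\sg)$. At every point of $\{x\cdot v>0\}$, the sign of $w$ (positive, negative or zero) is the sign of $m\cdot v$.
\end{lemma}

\begin{proof}
We may take $v$ to be a coordinate vector. By \eqref{eq:GJ}, the Perron--Frobenius theorem applies to $T$ on odd functions, viewed as functions on the hemisphere. Let $\lambda$ be its norm and $\psi$ a corresponding eigenfunction. By \eqref{eq:logmean}, we have $Tw=w$ and $\int\rho w=\frac12\int\ell w^2$.

Suppose that $\lambda>1$. Then $\int\ell\psi w=0$. Choose $c\in\R$ so that $f=\psi+cw$ satisfies $\int\rho f=0$; if $w\equiv0$, then $\rho$ is even and $c=0$ works. Now $f=Gh$ with $h=\ell(\lambda^{-1}\psi+cw)$. Since $f^2$ is even,
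\[
 \ip h{Gh}=\frac1\lambda\int\ell\psi^2+c^2\int\ell w^2<\int\ell f^2\le\int\rho f^2 .
\]
This contradicts \eqref{eq:dual}, so $\lambda\le1$.

If $w\not\equiv0$, it follows that $w$ is a top eigenfunction, so it has a strict sign on the open hemisphere. Finally, $2\kappa\,m\cdot v=\int(x\cdot v)\,\ell w$.
\end{proof}

We next compare the leading direction with another one. Fix $j$ with $0\le a_j<\beta$, and write
\begin{equation}\label{eq:L}
 b=a_j,\qquad\delta=\beta^2-b^2>0,\qquad L=x_j\partial_1-x_1\partial_j .
\end{equation}
The rotation field $L$ is skew-adjoint in $L^2(\sg)$. Acting on either variable of the kernel, it satisfies
\begin{equation}\label{eq:LG}
 L^xG=(\beta x_jy_1-bx_1y_j)G,\qquad(\beta L^x+bL^y)G=\delta\,x_jy_1G .
\end{equation}

\begin{prop}[Selection]\label{prop:select}
If $a_j<\beta$, then $m_j=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduce}, we may assume $0<b<\beta$. Suppose that $m_j\ne0$. After changing the signs of coordinates, $m_j>0$ and $m_1\ge0$. Let $S=\{1,j\}$ and $\Omega=\Omega_S$, and let $R_i$ change the sign of $x_i$. Let $w,\ell,T$ be as in \eqref{eq:wl} for $R=R_1$. Lemma~\ref{lem:reflect}, applied to $R_j$, shows that $\rho>\rho\circ R_j$ on $\{x_j>0\}$. In particular, $\rho_{\{j\}}>0$ and $u_{\{j\}}>0$ on that hemisphere.

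\emph{Case 1: $m_1>0$.} Here $w>0$ and $\rho_{\{1\}}>0$ on $\{x_1>0\}$. We claim that also $\rho_S\ge0$ on $\Omega$. Put $\ell'=\ell\circ R_j$. On $\Omega$ we have $\ell\ge\ell'$, and therefore
\[
 4\rho_S=\ell w-\ell'\,(w\circ R_j)\ge\ell'\,(w-w\circ R_j)=4\ell'u_S .
\]
Since $u_S=G^S\rho_S$, the function $g=\max\{-u_S,0\}$ satisfies $g\le G^S(\ell'g)$ on $\Omega$. Extend $g$ to be odd in $x_1$ and even in $x_j$. If $g\not\equiv0$, then \eqref{eq:GJ} and $\cosh>\sinh$ give, for $x\in\Omega$,
\[
 \min\{Tg(x),Tg(R_jx)\}\ge G^{\{1\}}(\ell'g)(x)>G^S(\ell'g)(x)\ge g(x).
\]
Then $\int\ell g\,Tg>\int\ell g^2$, contrary to Lemma~\ref{lem:reflect}. Hence $u_S\ge0$ and $\rho_S\ge0$ on $\Omega$, which shows that $\rho\in\Cc_S$.

The first identity in \eqref{eq:LG} and Lemma~\ref{lem:cone} now give the contradiction
\[
 0=\int L\rho=\int\rho\,Lu=(\beta-b)\ip{x_j\rho}{G(x_1\rho)}\ge(\beta-b)\ip{x_j\rho_{\{j\}}}{G(x_1\rho_{\{1\}})}>0 .
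\]

\emph{Case 2: $m_1=0$.} Now $\rho$ is even in $x_1$, so $\ell=\rho$ and $\rho\in\Cc_S$. Integrating the second identity in \eqref{eq:LG} against $\rho(y)$ gives
\[
 Lu=\frac b\beta\,T(Lu)+\frac\delta\beta\,x_jG(x_1\rho).
\]
All terms are odd in $x_1$, and the last one lies in $\Cc_S$. On such odd functions, $\frac b\beta T$ has norm less than $1$ and preserves $\Cc_S$. The Neumann series gives $Lu\in\Cc_S$.

Since $L$ reverses both parities, $L(u_{\{j\}})=(Lu)_{\{1\}}\ge0$ on $\Omega$. The quarter circle from $e_j$ to $e_1$ is an integral curve of $L$. Therefore $0<u_{\{j\}}(e_j)\le u_{\{j\}}(e_1)=0$, again a contradiction.
\end{proof}

\section{Intertwining relations and convexity}\label{sec:convex}

By Proposition~\ref{prop:select}, we may choose the basis of $V_\beta$ so that $m=m_1e_1$ with $m_1\ge0$. By Lemmas~\ref{lem:reduce} and~\ref{lem:reflect}, $\rho$ is then even in every $x_i$ with $i\ge2$ and $a_i\ge0$, and
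\[
 \rho\in\Cc:=\Cc_{\{1\}} .
\]
Fix $j$ with $0\le a_j<\beta$ and keep the notation \eqref{eq:L}. On smooth functions that are even in $x_j$, define
\[
 D=x_j^{-1}L .
\]
The operator $D$ preserves this class. It is the derivative with respect to $x_1$ along the circles on which only $x_1$ and $x_j$ vary.

Write $G=e^{\beta x_1y_1}e^{bx_jy_j}\Gamma$. For $p=0,1,2$, introduce the kernels
\[
 G_p(x,y)=e^{\beta x_1y_1}\,\Gamma(x,y)\,y_j^{2p}\,c_p(bx_jy_j),
\]
where
\[
 c_0(z)=\cosh z,\qquad c_1(z)=\frac{\sinh z}z,\qquad c_2(z)=\frac{z\cosh z-\sinh z}{z^3}.
\]
Each $c_p$ is a power series in $z^2$ with positive coefficients. Each $G_p$ preserves $\Cc$, and $u=G_0\rho$.

\begin{lemma}[Intertwining relations]\label{lem:inter}
For $p=0,1$ and smooth $h$ even in $x_j$,
\begin{align}
 DG_ph&=\beta G_p(x_1h)-b^2x_1G_{p+1}h\label{eq:I0}\\
 &=\frac{b^2}\beta G_{p+1}(Dh)+\frac\delta\beta G_p(x_1h)\label{eq:I1}\\
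 &=\beta G_{p+1}(Dh)+\delta x_1G_{p+1}h.\label{eq:I2}
\end{align}
For $p=1,2$, the operator $f\mapsto b^pG_p(\rho f)$ has norm at most $1$ on the functions in $L^2(x_j^{2p}\rho\sg)$ that are even in $x_j$.
\end{lemma}

\begin{proof}
Identity \eqref{eq:I0} follows from $c_p'(z)=zc_{p+1}(z)$. Next, $(z^{2p+1}c_{p+1}(z))'=z^{2p}c_p(z)$ gives
\[
 L^y\big(y_j^{-1}G_{p+1}\big)=\beta x_1G_{p+1}-y_1G_p .
\]
Integrating by parts, we obtain $G_{p+1}(Dh)=G_p(x_1h)-\beta x_1G_{p+1}h$. Using this to eliminate either term of \eqref{eq:I0} yields \eqref{eq:I1} and \eqref{eq:I2}.

The norm bound is trivial if $b=0$. Otherwise, conjugate by multiplication by $x_j^p$. The operator then acts on $L^2(\{x_j>0\},\rho\sg)$ with kernel $2e^{\beta x_1y_1}\Gamma\,z^pc_p(z)$, where $z=bx_jy_j$. We have $zc_1(z)=\sinh z$ and
\[
 0\le z^2c_2(z)=\cosh z-\frac{\sinh z}z\le\cosh z-e^{-z}=\sinh z .
\]
So the kernel is dominated by that of the operator $T$ for the reflection $R_j$, for which $\ell=\rho$. Lemma~\ref{lem:reflect} gives the bound.
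\end{proof}

\begin{prop}[Convexity]\label{prop:convex}
We have $Du\in\Cc$, and $D^2u>0$ everywhere on $\Sd$.
\end{prop}

\begin{proof}
Note that $D\rho=\rho\,Du$ and $D^2\rho=\rho\,D^2u+\rho\,(Du)^2$. By \eqref{eq:I1},
\begin{equation}\label{eq:Du}
 Du=\frac{b^2}\beta G_1(\rho\,Du)+\frac\delta\beta G_0(x_1\rho).
\end{equation}
The operator acting on $Du$ preserves $\Cc$ and has norm at most $b/\beta<1$. The last term lies in $\Cc$. Hence $Du\in\Cc$. Applying \eqref{eq:I1} again gives
\[
 D^2u=\frac{b^4}{\beta^2}G_2\big(\rho\,D^2u+\rho\,(Du)^2\big)+\frac{b^2\delta}{\beta^2}G_1\big(\rho+2x_1\rho\,Du\big)+\frac{\delta^2}{\beta^2}G_0(x_1^2\rho).
\]
The operator acting on $D^2u$ has norm at most $b^2/\beta^2$, and the other terms lie in $\Cc$. Hence $D^2u\in\Cc$.

This controls the sign of $D^2u$ only on $\{x_1>0\}$. To reach the other hemisphere, apply \eqref{eq:I2} twice:
\[
 D^2u=\beta^2G_2(D^2\rho)+2\beta\delta x_1G_2(D\rho)+\delta^2x_1^2G_2\rho+\delta G_1\rho .
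\]
Completing the square, we get $D^2u=Q(D^2u)+F$, where $Qf=\beta^2G_2(\rho f)$ and
\[
 F(x)=\int G_2(x,y)\big(\beta Du(y)+\delta x_1\big)^2\rho(y)\,d\sg(y)+\delta G_1\rho(x)>0 .
\]
On $L^2(\nu)$ with $\nu=x_j^4\rho\sg$, the operator $Q$ has the kernel $\beta^2e^{\beta x_1y_1}\Gamma\,c_2(bx_jy_j)$. This kernel is symmetric, positive and positive semidefinite. Let $\lambda$ be the norm of $Q$. By the Perron--Frobenius theorem, $\psi=\lim_n\lambda^{-n}Q^n1$ is a positive eigenfunction. It lies in $\Cc$, because $Q$ preserves $\Cc$. Thus $\int\psi\,D^2u\,d\nu\ge0$ by Lemma~\ref{lem:cone}, while
\[
 (1-\lambda)\int\psi\,D^2u\,d\nu=\int\psi F\,d\nu>0 .
\]
It follows that $\lambda<1$. Therefore $D^2u=\sum_{n\ge0}Q^nF\ge F>0$.
\end{proof}

\begin{prop}[Covariance bound]\label{prop:cov}
If $A$ is positive semidefinite, then $\Cov_q(x)\preceq(\kappa\beta)^{-1}I$.
\end{prop}

\begin{proof}
The covariance matrix is diagonal, since $q$ is even in each of $x_2,\dots,x_d$. If $a_i=\beta$, take $h=(x_i-m_i)q$ in \eqref{eq:stable}. Keeping one term of the power series of the kernel gives $\kappa\beta\Var_q(x_i)^2\le\Var_q(x_i)$, as required.

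Now let $a_j<\beta$. The identities $\int L(x_1x_j\rho)=0$ and $\int L(x_j\rho)=0$ read
\begin{equation}\label{eq:ward}
 \int(x_1^2-x_j^2)\rho=\int x_1x_j^2\rho\,Du,\qquad \kappa m_1=\int x_j^2\rho\,Du .
\end{equation}
The first expression is nonnegative, because $Du\in\Cc$. This settles the case $m_1=0$.

Suppose that $m_1>0$. If $h\in\Cc$ is even in each of $x_2,\dots,x_d$, then $G_ph-\int x_j^{2p}h\in\Cc$ for $p=0,1$. Indeed, $\Gamma$ may be replaced by a product of hyperbolic cosines, after which the part of the kernel that is even in $y_1$ is at least $y_j^{2p}$. Applying this to both terms of \eqref{eq:Du} and using \eqref{eq:ward}, we find $Du-\beta\kappa m_1\in\Cc$. Hence
\[
 \kappa m_1=\int x_j^2\rho\,Du\ge\beta\kappa m_1\int x_j^2\rho ,
\]
which gives $\int x_j^2q\le(\kappa\beta)^{-1}$.
\end{proof}

\section{Convergence of the flow}\label{sec:flow}

The arguments of this section are of a standard kind. Convergence follows Simon \cite{Sim}; see \cite{CJS} for related results on McKean--Vlasov equations.

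The drift in \eqref{eq:pde} is bounded, together with all its spatial derivatives, uniformly in time. By parabolic regularity and Harnack's inequality, $\{q_t\}_{t\ge1}$ is bounded in $C^2$ and bounded below by a positive constant. The nonlinearity is a bounded quadratic map from $L^2$ to $H^{-1}$. So the time-$t$ map $\Theta_t$ is $C^1$ on an $L^2$-neighborhood of each point of $\Dc$. A subscript $0$ on a function space means that the integral vanishes.

\begin{lemma}\label{lem:conv}
Every solution starting in $\Dc$ converges uniformly to a critical point.
\end{lemma}

\begin{proof}
Write $\F=\F_{K,A}$, and let $M(q)$ be $\log q-\kappa W_Aq$ minus its average. For $t\ge1$,
\[
 -\frac d{dt}\F(q_t)=\int q_t|\nabla M(q_t)|^2\ge c\norm{M(q_t)}_2^2+c\norm{\partial_tq_t}_{H^{-1}}^2 .
\]
So some critical point $q_*$ is a uniform limit point of the orbit. We claim that, for some $\theta\in(0,\frac12]$ and all densities $q$ uniformly close to $q_*$,
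\begin{equation}\label{eq:LS}
 |\F(q)-\F(q_*)|^{1-\theta}\le C\norm{M(q)}_2 .
\end{equation}

The map $M$ is analytic in the uniform norm. Its derivative $M'(q_*)$ is symmetric, and it is a compact perturbation of an invertible operator on both $C_0(\Sd)$ and $L^2_0$. Its kernel is finite-dimensional and consists of smooth functions. Let $\Pi$ be the orthogonal projection onto this kernel. Then $N(q)=M(q)+\Pi(q-q_*)$ has a local analytic inverse. It is also bi-Lipschitz for the $L^2$ norm on a small uniform ball, since $M'(q)$ is continuous in the $L^2$ operator norm.

Put $\hat q=N^{-1}(\Pi(q-q_*))$. Then $\norm{q-\hat q}_2\le C\norm{M(q)}_2$, and consequently
\[
 \norm{M(\hat q)}_2\le C\norm{M(q)}_2,\qquad|\F(q)-\F(\hat q)|\le C\norm{M(q)}_2^2 .
\]
The finite-dimensional \L ojasiewicz inequality for $\F\circ N^{-1}$ on the range of $\Pi$ gives \eqref{eq:LS} for $\hat q$, and hence for $q$.

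While \eqref{eq:LS} applies and $q_t$ is not stationary, we have $-\frac d{dt}(\F(q_t)-\F(q_*))^\theta\ge c\norm{\partial_tq_t}_{H^{-1}}$. The $H^{-1}$ and uniform topologies agree on the closure of the orbit. So once $q_t$ is close enough to $q_*$, it stays in the neighborhood, has finite length in $H^{-1}$, and converges to $q_*$.
\end{proof}

\begin{lemma}\label{lem:generic}
The initial data whose solutions converge to an unstable critical point form a meagre subset of $\Dc$.
\end{lemma}

\begin{proof}
Let $q_*$ violate \eqref{eq:stable}. The linearization of \eqref{eq:pde} at $q_*$ is $-PH$, where
\[
 Ph=-\nabla\cdot(q_*\nabla h),\qquad Hh=h/q_*-\kappa W_Ah .
\]
It is self-adjoint for the inner product $\ip h{P^{-1}h'}$, with compact resolvent and at least one positive eigenvalue. For large $C$, the formula $\norm h_*^2=\ip h{Hh}+C\ip h{P^{-1}h}$ defines an equivalent norm on $L^2_0$ in which the eigenfunctions are orthogonal. Split $h=h^u+h^{cs}$ according to positive and nonpositive eigenvalues. Then $\Theta_1'(q_*)$ expands $h^u$ by a fixed factor and does not expand $h^{cs}$.

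Let $\mathcal K=\{h:\norm{h^u}_*>\norm{h^{cs}}_*\}$, and let $U$ be a small open $L^2$-ball around $q_*$. If two densities in $U$ differ by an element of $\mathcal K$, so do their images under $\Theta_1$, and the unstable part of the difference grows by a fixed factor. Let $Y$ be the set of densities whose forward $\Theta_1$-orbits stay in $U$. It follows that no two points of $Y$ differ by an element of $\mathcal K$.

We claim that $\Theta_n^{-1}(Y)$ is nowhere dense in $\Dc$ for each $n\ge1$. Suppose it were dense near some $q$. Since $\mathcal K$ is an open cone, $\Theta_n'(q)h\notin\mathcal K$ for all $h\in C_0(\Sd)$. So this range is not dense in $L^2_0$, and some nonzero $g\in L^2_0$ annihilates it. The solution $\varphi$ of the adjoint linearized equation with $\varphi_n=g$ is then constant at time $0$. Constants solve the adjoint equation, and its solutions satisfy $\norm{\partial_t\varphi+\Delta\varphi}_2\le C\norm{\nabla\varphi}_2$. By backward uniqueness \cite{LM}, a solution of this inequality that vanishes at time $0$ vanishes on $[0,n]$. Hence $g$ is constant, which is a contradiction.

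Countably many balls $U$ cover the unstable critical points. Any initial datum whose solution converges to such a point lies in one of the corresponding sets $\Theta_n^{-1}(Y)$.
\end{proof}

\section{The high-dimensional reduction}\label{sec:highd}

In this section $A$ is positive semidefinite, $\beta$ is fixed, and all constants depend only on $\beta$. Put $k=2K/d$, so that $\kappa=kd/\beta$. We write the mean of a stable state as $me_1$, where $m$ is now a scalar.

Let $X$ be the Banach space of bounded holomorphic functions on $\{z\in\mathbb C^d:|z|<2\}$ that are even in each of $z_2,\dots,z_d$. For a stable state, expand $e^{z\cdot Ay}$ to second order around $y=me_1$ and use Proposition~\ref{prop:cov}. This gives
\begin{equation}\label{eq:profile}
 u(z)=\kappa e^{\beta mz_1}+r(z),\qquad\norm r_X\le\frac\kappa2e^{2\beta}\cdot\frac{4\beta^2}{\kappa\beta}=2\beta e^{2\beta}.
\end{equation}
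Since $\kappa\int e^{\beta mx_1}q=u(me_1)$, two applications of \eqref{eq:profile} yield
\begin{equation}\label{eq:energy}
 \kappa\,\E(q)=\int uq=\kappa e^{\beta m^2}+O(1).
\end{equation}

\begin{lemma}[Limiting problem]\label{lem:limit}
Consider global minimizers along any sequence with $d\to\infty$ and $2K/d\to k\in[0,2]$. Every limit point of $m^2$ minimizes
\[
 \phi_k(s)=-\log(1-s)-\frac k\beta(e^{\beta s}-1),\qquad s\in[0,1).
\]
\end{lemma}

\begin{proof}
The least entropy of a density with mean $me_1$ is $I_d(m)=\sup_h(hm-\log\int e^{hx_1})$, and it is attained by a density proportional to $e^{hx_1}$. By Jensen's inequality, every density with this mean has $\E\ge e^{\beta m^2}$. Together with \eqref{eq:energy}, this shows that the mean of a global minimizer minimizes $I_d(m)-\frac\kappa2e^{\beta m^2}$ up to an error $O(1)$.

The coordinate $x_1$ has density proportional to $(1-t^2)^{(d-3)/2}$. By Laplace's method and convex duality, $\frac2dI_d(m)\to-\log(1-m^2)$ locally uniformly on $[0,1)$. Since $I_d$ is increasing there, $1$ is not a limit point of $m^2$, and the lemma follows.
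\end{proof}

The order of the transition at finite $d$ requires an exact description near $m=0$. For small $m$, let $t_*=t_*(m,k)$ be the small root of $t/(1-t^2)=kme^{\beta mt}$. Then
\begin{equation}\label{eq:tstar}
 t_*/m=k+k^2(\beta-k)m^2+O(m^4).
\end{equation}

\begin{lemma}[Scalar reduction]\label{lem:scalar}
There is $\ep>0$ such that, for all large $d$, there is an analytic family of densities $q_{m,k}$, $|m|<\ep$, $0<k<3$, with means $\tau_d(m,k)e_1$ and the following properties.
\begin{enumerate}[(i)]
\item If $\tau_d(m,k)=m$, then $q_{m,k}$ is a critical point. Every stable critical point with mean $me_1$, $|m|<\ep$, equals $q_{m,k}$.
\item The function $\tau_d$ is odd in $m$ and extends holomorphically to $|m|<\ep$, $|k|<3$, where $\tau_d=t_*+O(d^{-1})$.
\item The function $\E(q_{m,k})$ is even in $m$ and extends holomorphically to $|m|<\ep$, $|k-1|<\frac12$, where it equals $e^{\beta t_*^2}+O(d^{-1/2})$.
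\end{enumerate}
\end{lemma}

\begin{proof}
Let $m,k$ be complex with $|m|<\ep$ and $|k|<3$. Let $r\in X$ satisfy $\norm r_X<2B$, where $B=B(\beta)$ is chosen below. Denote by $\langle\cdot\rangle$ the average over $\Sd$ with the complex weight $\exp(\kappa e^{\beta my_1}+r(y))$. We will see that its normalization does not vanish. Define
\[
 \tau=\langle y_1\rangle,\qquad\Psi(m,k,r)(z)=\kappa\big\langle e^{z\cdot Ay}\big\rangle-\kappa e^{\beta\tau z_1}.
\]
We compute these quantities in the coordinates $y=(t,\sqrt{1-t^2}\,\omega)$, $\omega\in\mathbb S^{d-2}$.

\emph{The $t$-integral.} Let $[\psi]$ be the average over $[-1,1]$ with weight $e^{d\Phi(t)}(1-t^2)^{-3/2}$, where
\[
 \Phi(t)=\frac k\beta(e^{\beta mt}-1)+\frac12\log(1-t^2).
\]
The first term is $O(\ep)$ on the unit disc, and $\Phi'(t_*)=0$ with $t_*=O(\ep)$. Shift the part $[-\frac14,\frac14]$ of the contour by $t_*$, adding two short connecting segments. For small $\ep$, we have $\operatorname{Re}(\Phi(t)-\Phi(t_*))\le-|t-t_*|^2/4$ on the shifted part, and this real part is at most $-c$ on the rest. Let $\psi$ be holomorphic in $|t|<\frac12$, and $O(1)$ both there and on $[-1,1]$. Laplace's method gives
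\begin{equation}\label{eq:laplace}
\begin{gathered}
 {}[\psi]=\psi(t_*)+O(d^{-1/2}),\qquad[(t-t_*)\psi]=O(d^{-1}),\\
 d\,[(t-t_*)^2\psi]=-\psi(t_*)/\Phi''(t_*)+O(d^{-1/2}).
\end{gathered}
\end{equation}

\emph{The $\omega$-integral.} For these $t$ we have $|y|^2\le\frac32$. By Cauchy's estimate, $e^{r(y)}$ is $O(1)$-Lipschitz in $\omega$. By the Poincar\'e inequality on $\mathbb S^{d-2}$, it lies within $O(d^{-1/2})$ of its average $Z(t)$ in $L^2(d\omega)$. In particular, $|Z(t)|\ge\frac12e^{-2B}$ for large $d$. So $\langle\cdot\rangle$ is well defined, and \eqref{eq:laplace} gives $\tau=t_*+O(d^{-1})$.

By evenness, $\Psi(z)=\kappa\langle e^{\beta z_1t}-e^{\beta z_1\tau}\rangle+\langle e^{\beta z_1t}g\rangle$, where
\[
 g=\kappa\Big(\cosh\Big(\sqrt{1-t^2}\sum_{j\ge2}a_jz_j\omega_j\Big)-1\Big).
\]
In the first term, expand the exponential around $t_*$. The affine part cancels, and \eqref{eq:laplace} applies to the remainder. For the second term, note that $\int|\zeta\cdot\omega|^4d\omega=O(d^{-2})$ for bounded $\zeta$. So $g$ is $O(1)$ in $L^2(d\omega)$, with average $\frac k{2\beta}(1-t^2)\sum_{j\ge2}a_j^2z_j^2+O(d^{-1})$. By Cauchy--Schwarz, we may replace $e^r$ by $Z(t)$ at a cost $O(d^{-1/2})$. Altogether,
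\begin{equation}\label{eq:Psi}
 \Psi(z)=\frac k{2\beta}e^{\beta t_*z_1}\Big(-\frac{\beta^2z_1^2}{\Phi''(t_*)}+(1-t_*^2)\sum_{j\ge2}a_j^2z_j^2\Big)+O(d^{-1/2})\qquad\text{in }X .
\end{equation}

\emph{The fixed point.} The main term in \eqref{eq:Psi} does not depend on $r$, and its norm is at most some $B_0(\beta)$. Take $B=B_0+2\beta e^{2\beta}+1$. The map $\Psi$ is holomorphic, so Cauchy's estimate shows that $r\mapsto\Psi(m,k,r)$ is a contraction of $\{\norm r_X\le B\}$ for large $d$. Its fixed point $r_d(m,k)$ is holomorphic in $(m,k)$, and it is real on $\Sd$ for real parameters.

Let $q_{m,k}$ be proportional to $\exp(\kappa e^{\beta mx_1}+r_d)$, and let $\tau_d$ be the corresponding value of $\tau$. Then
\begin{equation}\label{eq:pot}
 \kappa W_Aq_{m,k}=\kappa e^{\beta\tau_dx_1}+r_d .
\end{equation}
This proves the first half of (i). For a stable state with mean $me_1$, the function $r$ in \eqref{eq:profile} is a fixed point in the ball, which proves the second half. The parities in (ii) and (iii) follow from uniqueness of the fixed point and the symmetry $(m,z_1)\mapsto(-m,-z_1)$. Finally, \eqref{eq:pot} gives $\E(q_{m,k})=\langle e^{\beta\tau_dy_1}+r_d/\kappa\rangle$, so (iii) follows from \eqref{eq:laplace}.
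\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:select} gives $Am=\beta m$. The reflection symmetries follow from Lemmas~\ref{lem:reduce} and~\ref{lem:reflect}. Suppose that $x_j\ne0$ for some $j$ with $0\le a_j<\beta$. Near $x$, the circle on which only $x_1$ and $x_j$ vary is parametrized by $x_1$. By Proposition~\ref{prop:convex}, $u$ is strictly convex in this parameter, so $x$ is not a mode. This proves (1). Part (3) is Proposition~\ref{prop:cov} together with its trace, since $\kappa\beta=2K$.

For (2), all modes lie in $V_\beta$. If $m=0$, then $q$ is constant on the unit sphere of $V_\beta$ by (1), so every point of that sphere is a global maximum.

Let $m=m_1e_1$ with $m_1>0$. If $x,x'\in V_\beta$ are unit vectors with $x_1'>x_1$, then Lemma~\ref{lem:reflect} with $v=(x'-x)/|x'-x|$ gives $q(x')>q(x)$. Hence $e_1$ is the unique global maximum, and it is the only mode if $\dim V_\beta\ge2$. If $\dim V_\beta=1$, the only other candidate is $-e_1$. By \eqref{eq:I0} and \eqref{eq:infrared},
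\[
 \frac{Du(-e_1)}{\kappa\beta}\ge\int x_1e^{-\beta x_1}q>m_1e^{-\beta}-\beta e^\beta\Var_q(x_1)\ge m_1e^{-\beta}-\frac{\beta e^\beta}{2K}.
\]
If $K\ge\max\{d,\beta e^{2\beta}\}$, then $m_1\ge1/\sqrt2$ and the right-hand side is positive. So $-e_1$ is not a mode.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Combine Lemmas~\ref{lem:conv} and~\ref{lem:generic} with Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
We first reduce to positive semidefinite $A$. The functionals $\F_{K,A}$ and $\F_{K,|A|}$ agree on $R_-$-invariant densities, and minimizers of the former are $R_-$-invariant. A minimizer of the latter can be rotated, within the leading eigenspace of $|A|$, so that its mean is a multiple of $e_1$. It is then $R_-$-invariant by Theorem~\ref{thm:main}(1). So the two problems have the same minimizers up to such rotations, and the same minimizers of mean zero.

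Assume therefore that $A$ is positive semidefinite, and use the notation of Section~\ref{sec:highd}. By \eqref{eq:infrared}, minimizers have $m\ne0$ whenever $k>1$. By Lemma~\ref{lem:scalar}, a minimizer of mean zero must be $q_{0,k}$. Write $s=m^2$ and $\gamma_d(s,k)=\tau_d/m$. A minimizer with $0<m<\ep$ and $k<3$ satisfies $\gamma_d(s,k)=1$. By Cauchy's estimates, $\gamma_d$ converges locally uniformly, with all derivatives, to the function $\gamma=t_*/m$ of \eqref{eq:tstar}. Likewise, near $k=1$, the function $\E(q_{m,k})$ of $(s,k)$ converges with all derivatives to $e^{\beta s\gamma^2}$.

We also use two elementary facts for fixed $d$ and $A$. Minimizers at couplings $K_n\to K$ converge along a subsequence to a minimizer at $K$. And if $q,q'$ are minimizers at $K<K'$, then adding the two minimality inequalities gives $\E(q)\le\E(q')$.

\emph{The case $\beta<1$.} Comparing power series shows that $k_c(\beta)=1$, and that $0$ is the only minimizer of $\phi_k$ for $k\le1$. By \eqref{eq:tstar}, there is $\eta>0$ such that
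\[
 \partial_k\gamma_d>0,\qquad\partial_s\gamma_d<0,\qquad\partial_s\E(q_{m,k})>0\qquad\text{for }0\le s\le\eta,\ |k-1|\le\eta,
\]
both for large $d$ and in the limit. Choose $\eta'\in(0,\eta)$ so that, for $|k-1|\le\eta'$, we have $\gamma(\eta,k)<1$ and all minimizers of $\phi_k$ lie in $[0,\eta/2]$.

For $k\le1-\eta'$, Lemma~\ref{lem:limit} shows that minimizers have $m=o(1)$. Since $\gamma_d<1$ there, $m=0$. For $|k-1|\le\eta'$, the same lemma gives $s<\eta$. In this interval, $\gamma_d(0,k)=1$ has a unique root $k_d$, and $k_d\to1$. For $1-\eta'\le k\le k_d$, the equation $\gamma_d(s,k)=1$ has no root in $(0,\eta]$. So $q_{0,k}$ is the unique minimizer for all $k\le k_d$.

For $k_d<k\le1+\eta'$, there is exactly one root $s(k)\in(0,\eta)$. It is smooth and tends to $0$ as $k\downarrow k_d$. This gives a branch of critical points that issues from $q_{0,k_d}$ and has larger $\E$ than $q_{0,k}$. Along any smooth branch of critical points, $\frac d{dK}\F_{K,A}=-\E/\beta$. So the new branch has strictly smaller free energy than $q_{0,k}$, and all minimizers have $m\ne0$. This proves (1) and \eqref{eq:kc}, with $K_c=k_dd/2$.

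\emph{The case $\beta>1$.} The quotient in \eqref{eq:kc} equals $1+\frac12(1-\beta)s+O(s^2)$ near $0$ and diverges at $1$. So $k_c=k_c(\beta)\in(0,1)$, and the infimum is attained at a smallest point $s_0>0$. For $k<k_c$, the only minimizer of $\phi_k$ is $0$. For $k=k_c$, its minimizers lie in $\{0\}\cup[s_0,1)$. For $k>k_c$ they lie in $[s_0,1)$, because $\phi_k(s)>\phi_k(s_0)$ when $s<s_0$.

By Lemma~\ref{lem:limit}, for large $d$ and $k\le2$, every minimizer of $\F_{K,A}$ is therefore of one of two kinds. Either $m=o(1)$ and $k\le k_c+o(1)$, or $m^2\ge s_0/2$ and $k\ge k_c-o(1)$. For the first kind, $\gamma_d<1$ because $k_c<1$, so in fact $m=0$.

For $k\ge k_c/2$, \eqref{eq:energy} shows that the first kind has $\E=1+O(d^{-1})$, whereas the second kind has $\E\ge e^{\beta s_0/2}$. By monotonicity of $\E$, once the second kind occurs, the first kind cannot occur at any larger coupling. Let $K_c$ be the infimum of the couplings at which the second kind occurs. Then $K_c$ separates the two kinds, and $2K_c/d\to k_c$. Passing to the limit from either side shows that both kinds occur at $K_c$. This proves (2).
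\end{proof}

\end{document}
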